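\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\core}{\operatorname{core}}

\begin{document}

\title{Range Maximum Queries in Monge Arrays\\ of Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine, up to polylogarithmic factors, the space needed for fast range maximum queries in $d$-dimensional Monge arrays of side $n$, for every fixed $d\ge 3$. For Monge matrices the problem is equivalent to predecessor search, and near-optimal space forces $\Theta(\log\log n)$ query time. We show that this barrier disappears in higher dimensions: $o(n^{d-1})$ bits suffice for $O(\log\log\log n)$ query time. More generally, for $\log\log\log n\le T\le n$ we obtain $O(T)$ query time with $n^{d-1}\polylog(T)/T$ bits, and we prove that $\Omega(n^{d-1}/T)$ bits are necessary whenever $T=o(n)$.

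We also show that the exponent stops growing with $d$ for path- and cycle-decomposable arrays, which arise from iterated Monge products and from convex polygons. In every fixed dimension, such an array can be preprocessed in $\tilde O(n^2)$ expected time and space to answer queries in $\log^{1+o(1)}n$ time. The exponent $2$ of the space bound is optimal.
\end{abstract}

\section{Introduction}
Let $[n]=\{0,\ldots,n-1\}$. A \emph{box} is a product $I_1\times\cdots\times I_d$ of intervals of $[n]$, called its \emph{sides}. Given a box, a \emph{range maximum} data structure for an array $M$ indexed by $[n]^d$ returns the position of a largest entry in the box. Often $M$ is not stored, because any entry can be computed on demand. The question is then how small a data structure can be while still answering quickly. For Monge matrices this is well understood. We study it for Monge arrays of higher dimension.

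\paragraph{\bf Range maximum queries in Monge matrices.}
For an arbitrary array with $N$ entries and fixed dimension, Yuan and Atallah~\cite{YA} achieve constant query time in $O(N)$ space. Brodal, Davoodi and Rao~\cite{BDR} showed that an index of $O(N/T)$ bits requires $\Omega(T)$ query time. Monge matrices allow much smaller indexes. For an $n\times n$ Monge matrix, Kaplan, Mozes, Nussbaum and Sharir~\cite{KMNS} obtained $O(\log^2 n)$ time in $O(n\log n)$ space. Gawrychowski, Mozes and Weimann~\cite{GMW} obtained $O(\log\log n)$ time in $O(n)$ space. They also reduced predecessor search to the problem, so by the lower bound of P\u{a}tra\c{s}cu and Thorup~\cite{PT} their query time is optimal in $\tilde O(n)$ space.\footnote{The $\tilde O(\cdot)$ notation suppresses factors polylogarithmic in $n$. Hidden constants may depend on $d$.}

\paragraph{\bf Monge arrays and decomposable arrays.}
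Write $p\wedge q$ and $p\vee q$ for the coordinatewise minimum and maximum of $p,q\in[n]^d$. The array $M$ is \emph{Monge} (or supermodular) if
\[
M[p\wedge q]+M[p\vee q]\ \ge\ M[p]+M[q]\qquad\text{for all }p,q.
\]
It suffices to check this on the contiguous $2\times2$ submatrices of all two-dimensional slices; see the survey~\cite{BKR}. After negation, a query asks for the minimum of a submodular function subject to lower and upper bounds on its variables.

Aggarwal and Park~\cite{AP} introduced searching in such arrays and singled out two subclasses. The array is \emph{cycle-decomposable} if
\[
M[p]=A_1[p_1,p_2]+A_2[p_2,p_3]+\cdots+A_d[p_d,p_1]
\]
for Monge matrices $A_1,\ldots,A_d$, and \emph{path-decomposable} if in addition $A_d=0$. In the path case, a query asks for the best path in a layered graph that crosses every layer within a prescribed interval. The standard example of the cycle case is the perimeter of a $d$-gon inscribed in a convex polygon. We are not aware of earlier range maximum structures that exploit the Monge property for $d\ge3$.

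\paragraph{\bf Our results.}
Fix $d\ge3$. For every $T$ between $\log\log\log n$ and $n$, we give an index of
\[
O\bigl(n^{d-1}(\log T)^{2d+2}/T\bigr)\ \text{ bits}
\]
with query time $O(T)$ (Theorem~\ref{thm:tradeoff}). We show that $\Omega(n^{d-1}/T)$ bits are necessary for $T=o(n)$ (Theorem~\ref{thm:lower}). Thus, with near-optimal space, queries are exponentially faster for $d\ge3$ than for $d=2$.

For path- and cycle-decomposable arrays we give a structure of size $\tilde O(n^2)$, for every fixed $d$, with query time $O(\log n\,(\log\log n)^d)$ (Theorem~\ref{thm:cycle}). Here $\Omega(n^2/T)$ bits are necessary. As an application, we preprocess a convex polygon so that, given $d$ arcs, we can quickly find the $d$-gon of maximum perimeter with a vertex on each arc.

Our lower bounds concern space. We do not prove that either query time is optimal, and constant query time in $\tilde O(n^{d-1})$ space remains open for $d\ge 3$.

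\paragraph{\bf Techniques.}
By a theorem of Topkis~\cite{Topkis}, the position of the maximum moves monotonically when the box moves. Covering the query by boxes whose side lengths are powers of two, as in~\cite{BF}, we reduce it to $O(1)$ evaluations of monotone functions of $d-1$ variables. For one variable, such an evaluation is a predecessor search. For two variables, the function changes only along staircase curves, and few large squares meet a curve. We can therefore afford a table that leads from a square of side $g$ to a square of side about $\sqrt g$. Only $O(\log\log n)$ side lengths remain, and we binary search among them in the manner of Willard~\cite{Willard}. To reduce the space we repeatedly narrow the query to a few smaller boxes, an idea used for matrices in~\cite{GMW}.

For decomposable arrays, we follow the best paths from one vertex through a sequence of dyadic intervals. Once they all begin with the same step, later intervals cannot change that step. We show that only $\tilde O(n^2)$ sequences leave the first step undecided, and we store all of them. For cycles, we arrange all sequences of intervals with given lengths into a single Monge matrix. A theorem of Gawrychowski, Gorbachev and Kociumaka~\cite{GGK} then implies that all but $\tilde O(n^2)$ dyadic cycle queries reduce to path queries.

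The lower bound hides an arbitrary $(d-1)$-dimensional array of bits inside a Monge array. The resulting trade-off is that of~\cite{BDR} for unstructured arrays, and we include a short proof.

\paragraph{\bf Computational model.}
We use the word RAM with $\Omega(\log n)$-bit words. Two entries of $M$ can be compared in constant time, and $M$ does not count towards the space. In Section~\ref{sec:decomposable} we instead read entries of the matrices $A_i$, and add and compare them, in constant time. Space is measured in words unless we say bits. Queries are deterministic and their bounds are worst-case. Construction times are expected because we use perfect hashing~\cite{FKS}. We assume that $n$ is a power of two, which can be ensured by repeating the last slice in each direction. A \emph{dyadic} interval has the form $[i2^j,(i+1)2^j)$. We write $\log^{(j)}$ for the $j$-fold logarithm, and take logarithms in asymptotic bounds to be at least~$1$.

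\paragraph{\bf Roadmap.}
Section~\ref{sec:structure} achieves $O(\log\log\log n)$ query time in $\tilde O(n^{d-1})$ space, and Section~\ref{sec:space} reduces the space. Section~\ref{sec:lower} contains the lower bound. Decomposable arrays are treated in Section~\ref{sec:decomposable}.

\section{Data structure for Monge arrays}
\label{sec:structure}
Points are compared coordinatewise. For boxes, $B\le B'$ means that both endpoints of every side of $B$ are at most the corresponding endpoints in $B'$. This section uses the Monge property only through the following lemma.

\begin{lemma}[Topkis~\cite{Topkis}]
\label{lem:top}
Among the positions that maximize a Monge array over a box $B$ there is a greatest one, denoted $\tp(B)$. Moreover:
\begin{enumerate}
\item[(i)] if $B\le B'$, then $\tp(B)\le\tp(B')$;
\item[(ii)] if $\tp(B)\in B'\subseteq B$, then $\tp(B')=\tp(B)$.
\end{enumerate}
\end{lemma}

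\begin{proof}
Let $B\le B'$, and let $p$ and $q$ be maximizers over $B$ and $B'$. Then $p\wedge q\in B$ and $p\vee q\in B'$. Since $M[p\vee q]-M[q]\ge M[p]-M[p\wedge q]\ge0$, the point $p\vee q$ is a maximizer over $B'$. For $B=B'$ this shows that the maximizers are closed under $\vee$, so a greatest one exists. For $p=\tp(B)$ and $q=\tp(B')$ it gives (i). In (ii), the maximizers over $B'$ are exactly the maximizers over $B$ that lie in $B'$.
\qed\end{proof}

If a set of points of $B$ contains $\tp(B)$, we can pick it out by comparing entries and breaking ties in favor of the larger sum of coordinates.

A function is \emph{monotone} if it is non-decreasing in every variable. The next lemma is the source of our query time. Its case $j=1$ is enough for $\tilde O(n^{d-1})$ space; larger $j$ will matter in Section~\ref{sec:space}.

\begin{lemma}
\label{lem:monotone}
Fix $j\ge1$. A monotone function $\varphi:[n]^2\to[\delta]$, whose values fit in $O(1)$ words, can be stored in $O(n\delta(\log^{(j)}n)^2)$ bits so that it can be evaluated in $O(\log\log\log n)$ time. The construction takes $\tilde O(n\delta)$ time and evaluations of $\varphi$.
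\end{lemma}

\begin{proof}
We use induction on $j$. If $\varphi$ is constant, we store its value. If $\delta\ge n^2$ or $n=O(1)$, a plain table has $O(n^2\log\delta)=O(n\delta)$ bits. Assume that neither case holds. Then every number stored below has $O(\log n)$ bits.

A \emph{$g$-square} is a product of two dyadic intervals of length $g$. For such a square $Q$, let $\Delta_Q$ be the value of $\varphi$ at its greatest corner minus the value at its least corner. Call $Q$ \emph{mixed} if $\Delta_Q>0$. Otherwise $\varphi$ is constant on $Q$. The $g$-squares form fewer than $2n/g$ diagonals in direction $(1,1)$. Along a diagonal, the greatest corner of a square is less than the least corner of the next one, so the values $\Delta_Q$ add up to less than $\delta$. Hence
\begin{equation}
\label{eq:mixed}
\#\{\text{mixed $g$-squares}\}\ \le\ \sum_{g\text{-squares }Q}\Delta_Q\ \le\ 2n\delta/g .
\end{equation}

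If $j=1$, let $w=1$. Otherwise let $w<n$ be a power of two with $w=\Theta(\log^2 n)$. Define $g_i=\min\{n,\;w\,2^{2^i-1}\}$. Then $g_0=w$, we reach $g_h=n$ for some $h=O(\log\log n)$, and
\begin{equation}
\label{eq:ratio}
(g_{i}/g_{i-1})^2\ \le\ 2g_{i}/w\qquad\text{for }1\le i\le h .
\end{equation}
Indeed, equality holds without the truncation at $n$, and decreasing $g_i$ preserves the inequality.

For each $i$ we keep the mixed $g_i$-squares in a perfect hash table. For $i\ge1$, every mixed $g_i$-square has an array with the value of $\varphi$ at the least corner of each of its $g_{i-1}$-squares. By \eqref{eq:mixed} and \eqref{eq:ratio}, this is $O(n\delta/w)$ numbers for each $i$, and $O(n\delta\log n\log\log n/w)$ bits altogether. For $j=1$ no $g_0$-square is mixed, and the space bound follows.

For $j>1$ we have used $O(n\delta)$ bits so far. Every mixed $w$-square $Q$ additionally stores $\Delta_Q$, its least value $c_Q$, and a pointer to the structure with parameter $j-1$ for the function $\varphi-c_Q$ on $Q$. This function takes values in $[\Delta_Q+1]$, and $\Delta_Q+1\le2\Delta_Q$. By \eqref{eq:mixed}, these structures occupy
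\[
\sum_Q O\bigl(w\Delta_Q(\log^{(j-1)}w)^2\bigr)=O\bigl(n\delta(\log^{(j)}n)^2\bigr)\ \text{ bits.}
\]

To evaluate $\varphi$ at a point, let $Q_i$ be the $g_i$-square containing it. The square $Q_h$ is mixed, and if $Q_i$ is mixed then so is $Q_{i+1}$. Binary search finds the least $i$ with $Q_i$ mixed, using $O(\log h)=O(\log\log\log n)$ lookups. If $i\ge1$, then $\varphi$ is constant on $Q_{i-1}$ and the answer is in the array of $Q_i$. If $i=0$, we continue in the structure of $Q_0$. This happens at most $j-1$ times.

Finally, we find the mixed squares from the top down, by testing two corners of every $g_{i-1}$-square inside a mixed $g_i$-square. The work is proportional to the number of stored values.
\qed\end{proof}

From now on we use $j=4$ and write $\kappa=(\log^{(4)}n)^2$. The next lemma locates one coordinate of the answer up to a given precision $x$.

\begin{lemma}
\label{lem:narrow}
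Let $d\ge3$, and let $x<X\le n$ be powers of two. There is a structure of $O(\kappa\, n^{d-1}\log^{d+1}X/x)$ bits with the following property. Given a box $B$ with all sides of length at most $X$, and a coordinate $k$, it returns in $O(\log\log\log n)$ time $O(1)$ intervals of length $x$, one of which contains the $k$-th coordinate of $\tp(B)$.
\end{lemma}

\begin{proof}
We build a separate structure for every $k$, and describe the one for $k=d$. A \emph{block} is a dyadic interval of length $x$. A \emph{shape} is a tuple $(\ell_1,\ldots,\ell_{d-1})$ of powers of two, each at most $X$. For a shape and $p\in[n]^{d-1}$, define the window
\[
W(p)=\prod_{i=1}^{d-1}\bigl([p_i,p_i+\ell_i)\cap[n]\bigr).
\]
Let $I$ be an interval divided into $\delta$ consecutive parts, and let $\varphi(p)$ be the index of the part that contains the last coordinate of $\tp(W(p)\times I)$. By Lemma~\ref{lem:top}(i), $\varphi$ is monotone. We store it by applying Lemma~\ref{lem:monotone} to the variables $p_1,p_2$, once for every choice of $p_3,\ldots,p_{d-1}$. This takes $O(\kappa\,n^{d-2}\delta)$ bits, including pointers, and is where we need $d\ge3$.

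For each of the $O(\log^{d-1}X)$ shapes we store the functions of two kinds of divided intervals:
\begin{enumerate}
\item[(a)] every dyadic interval of length between $x$ and $X$, divided into blocks;
\item[(b)] every run of consecutive blocks whose length is a power of two not exceeding $X$, divided into its $O(\log X)$ maximal dyadic subintervals.
\end{enumerate}
The total number of parts is $O((n/x)\log X)$ in (a) and $O((n/x)\log^2X)$ in (b). This gives the space bound.

Consider a query $B$. Its last side consists of at most two partial blocks and a possibly empty run of whole blocks. We return the blocks that are partially covered. The run is the union of two, possibly overlapping, runs of kind (b). Every other side is the union of two intervals whose length is a power of two. So the rest of $B$ is the union of at most $2^d$ boxes $W(p)\times I$ with $I$ of kind (b). For each of them, the function of $I$ gives the dyadic part $J$ that contains the last coordinate of its top. By Lemma~\ref{lem:top}(ii), the box $W(p)\times J$ has the same top, so the function of kind (a) for $J$ gives the block containing this coordinate. We return that block too. If $\tp(B)$ does not lie in a partially covered block, then it lies in one of the $2^d$ boxes and is the top of that box.
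\qed\end{proof}

Taking precision $x=1$ gives our first data structure.

\begin{theorem}
\label{thm:basic}
Given a Monge array indexed by $[n]^d$, with $d\ge3$, a data structure of $O(n^{d-1}\log^{d+2}n)$ bits can be constructed in $\tilde O(n^{d-1})$ time to return $\tp(B)$ for any box $B$ in $O(\log\log\log n)$ time.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:narrow} with $x=1$ and $X=n$. We obtain $O(1)$ candidates for each coordinate, hence $O(1)$ candidate points. We compare those that lie in $B$.

For the construction, define the \emph{volume} of a stored function as $\ell_1\cdots\ell_{d-1}|I|$. A query on a box with at most $V$ points uses only functions of volume at most $V$. We build the functions for all coordinates together, by increasing volume. Those of volume $1$ are constant. To evaluate a function of volume $V>1$ we need the top of a box $W(p)\times I$. This box is the union of at most two boxes with at most $V/2$ points each, and these can already be queried. So every evaluation requested by Lemma~\ref{lem:monotone} takes $\tilde O(1)$ time.
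\qed\end{proof}

\section{Obtaining near-optimal space}
\label{sec:space}
The logarithmic factors in Lemma~\ref{lem:narrow} depend mainly on the size $X$ of the query. We therefore shrink the query in a constant number of rounds, and finish by searching the array directly. For the last step we use the following divide-and-conquer algorithm, a simple version of the one in~\cite{AP}.

\begin{lemma}
\label{lem:search}
If all sides of a box $B$ in a $d$-dimensional Monge array have length at most $s$, then $\tp(B)$ can be found without preprocessing in $O(s\log^{d-1}s)$ time and comparisons.
\end{lemma}

\begin{proof}
We prove the bound $O(\sigma\log^{d-1}s)$ by induction on $d$, where $\sigma$ is the sum of the side lengths. For $d=1$ we scan $B$. For $d>1$ we find the top of every slice obtained by fixing the last coordinate, and compare these tops. We begin with the middle slice, using the induction hypothesis. By Lemma~\ref{lem:top}(i), its top bounds the tops of the earlier slices from above and those of the later slices from below. We recurse on both groups of slices, shortening the first $d-1$ sides accordingly. By Lemma~\ref{lem:top}(ii) this does not change their tops.

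At a fixed depth of the recursion there are at most $\sigma$ subproblems. In each coordinate their sides are ordered from left to right, and consecutive sides share at most one index. So their side lengths add up to $O(\sigma)$, and each of the $O(\log s)$ depths costs $O(\sigma\log^{d-2}s)$.
\qed\end{proof}

\begin{theorem}
\label{thm:tradeoff}
Let $d\ge3$ and $\log\log\log n\le T\le n$. Given a Monge array indexed by $[n]^d$, a data structure of $O(n^{d-1}(\log T)^{2d+2}/T)$ bits can be constructed in $\tilde O(n^{d-1})$ time to answer range maximum queries in $O(T)$ time.
\end{theorem}

\begin{proof}
Let $t=\max\{2,\;T/(\log T)^{2d+2}\}$. Then $\log t=\Theta(\log T)$ and $\kappa=O(\log^2t)$. Put $X_0=n$, and let $X_{i+1}$ be the least power of two that is at least $t\log^{d+3}X_i$. We end the sequence at $X_4$, or at an earlier $X_i$ if $X_{i+1}\ge X_i$.

For every two consecutive terms we apply Lemma~\ref{lem:narrow} with $X=X_i$ and $x=X_{i+1}$. Since $X_i\ge t$, we have $\kappa=O(\log^2X_i)$. Each structure thus has $O(n^{d-1}\log^{d+3}X_i/X_{i+1})=O(n^{d-1}/t)$ bits. During the construction we evaluate the required functions with the structure of Theorem~\ref{thm:basic}, which we then discard.

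We claim that the last term $X^*$ is $O(t\log^{d+3}t)$. If the sequence ends early, then $X^*=O(t\log^{d+3}X^*)$, which implies the claim. Otherwise, induction gives $\log X_i=O(\log t+\log^{(i+1)}n)$. In particular $\log X_3=O(\log t)$, and the claim follows for $X^*=X_4$.

To answer a query $B$, we maintain $O(1)$ boxes inside $B$, one of which contains $\tp(B)$. By Lemma~\ref{lem:top}(ii), $\tp(B)$ is also the top of that box. Initially the only box is $B$. If the current boxes have sides of length at most $X_i$, we apply Lemma~\ref{lem:narrow} to every coordinate of every box. We then replace each box by its nonempty intersections with the $O(1)$ products of the returned intervals. The new boxes have sides of length at most $X_{i+1}$. After at most four rounds we apply Lemma~\ref{lem:search} to the remaining boxes and compare the results. The total time is $O(\log\log\log n+t\log^{2d+2}t)=O(T)$.
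\qed\end{proof}

For $T=\log\log\log n$ the structure has $o(n^{d-1})$ bits.

\section{Lower Bound}
\label{sec:lower}
The lower bound allows the query algorithm unlimited computation and free access to the index. It also allows the algorithm to read the values of entries, rather than only compare them.

\begin{theorem}
\label{thm:lower}
Let $d\ge3$, and let $T\ge1$ be an integer with $6(T+1)\le n$. Suppose that a deterministic algorithm answers range maximum queries on Monge arrays indexed by $[n]^d$, using an index of at most $S$ bits and reading at most $T$ entries. Then $S=\Omega(n^{d-1}/T)$. If it is only required to work on path-decomposable arrays, then $S=\Omega(n^2/T)$, even if it may read entries of the matrices $A_i$.
\end{theorem}

\begin{proof}
Write a position as $(q,i,j)$, with $q\in[n]^{d-2}$ and $i,j\in[n]$, and let $|q|$ be the sum of the coordinates of $q$. For an arbitrary function $z(q,i)\in\{0,1\}$, define
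\[
M[q,i,j]=2\sum_{k<l}q_kq_l+2i\,(|q|+j-n+1)+z(q,i).
\]
Consider a contiguous $2\times2$ submatrix of a two-dimensional slice, and the difference between the two sides of its Monge inequality. If $j$ is not one of the two varying coordinates, the first two terms contribute $2$ and $z$ contributes at least $-2$. If $j$ varies, then $z$ contributes $0$ and the first two terms contribute $0$ or $2$. So $M$ is Monge for every $z$.

There are $\Omega(n^{d-2})$ vectors $q$ with $|q|\le n-1$. For each of them, put $j=n-1-|q|$. Along the line on which only $i$ varies, $M$ equals $z(q,i)$ plus a constant. We cut $\lfloor n/\ell\rfloor$ disjoint segments of length $\ell=6(T+1)$ from every such line, obtaining $m=\Omega(n^{d-1}/T)$ segments. Consider the $\ell^m$ functions $z$ that have exactly one $1$ in each segment and are $0$ elsewhere. A query on a segment must return the position of its $1$.

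Run the $m$ segment queries in a fixed order, and after each query read the entry it returns. This makes at most $m(T+1)$ reads, each of which depends on a single value of $z$. Mark a read if that value is $1$ and no earlier read depended on it. Exactly $m$ reads are marked. Given the index and the set of marked times, we can replay the whole run: a value of $z$ met for the first time is $1$ precisely when the read is marked. The replay reveals $z$. Therefore
\[
\ell^m\ \le\ 2^{S+1}\binom{m(T+1)}{m}\ \le\ 2^{S+1}\bigl(e(T+1)\bigr)^m ,
\]
so $S\ge m\log_2(6/e)-1$.

For $d=3$ the array is the sum of the Monge matrices $A_1[q,i]=2qi+z(q,i)$ and $A_2[i,j]=2i(j-n+1)$. An entry of either depends on at most one value of $z$, so the same argument gives $S=\Omega(n^2/T)$ for path-decomposable arrays. For larger $d$ we append zero matrices.
\qed\end{proof}

\section{Data structure for decomposable Monge arrays}
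\label{sec:decomposable}
We now show that $\tilde O(n^2)$ space suffices for cycle-decomposable arrays in every fixed dimension. We first consider paths with fixed endpoints, and then cycles. In both cases we begin with dyadic intervals.

\subsection{Paths through dyadic intervals}
Consider layers $1,\ldots,L$, each a copy of $[n]$, and Monge matrices $A_1,\ldots,A_{L-1}$. A path $(p_a,\ldots,p_b)$ from layer $a$ to layer $b$ has value $\sum_{a\le i<b}A_i[p_i,p_{i+1}]$. These values form a Monge array. The \emph{top path} from $x$ to $y$ through $I_{a+1},\ldots,I_{b-1}$ is the top of the box $\{x\}\times I_{a+1}\times\cdots\times I_{b-1}\times\{y\}$ in this array.

We use two simple facts. First, a subpath of a top path is the top path between its own endpoints. Otherwise we could replace it, and either increase the value or obtain a greater maximizer. Second, the value of the top path, as a function of $(x,y)$, is a Monge matrix. This follows by applying the Monge inequality to two top paths.

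\begin{lemma}
\label{lem:paths}
Fix $L\ge3$. A data structure of size $O(n^2\log^{L-2}n)$ can be constructed in $\tilde O(n^2)$ time to return, in $O(\log\log n)$ time, the top path between any two vertices through any dyadic intervals in the layers between them.
\end{lemma}

\begin{proof}
A \emph{route} $R=(x;I_{a+1},\ldots,I_k)$ consists of a vertex $x$ of layer $a$ and dyadic intervals in the following layers, where $a<k<L$. Its \emph{length} is $k-a$. For $y$ in layer $k+1$, let $\psi_R(y)$ be the vertex that follows $x$ on the top path from $x$ to $y$ through these intervals. By Lemma~\ref{lem:top}(i), $\psi_R$ is monotone. A \emph{jump} of $R$ is a pair $\{y,y+1\}$ with $\psi_R(y)\ne\psi_R(y+1)$.

We store all routes of length $1$. If $R$ is stored and $k+1<L$, we also store its extension $R'=(R,I_{k+1})$ for every dyadic interval $I_{k+1}$ that contains a jump of $R$. The stored routes are kept in a perfect hash table. For each of them we keep its jumps, with the values of $\psi_R$, in a linear-space predecessor structure~\cite{Willard}. So $\psi_R$ can be evaluated in $O(\log\log n)$ time.

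To bound the space, we count jumps. A route $(x;I)$ has fewer than $|I|$ jumps, so routes of length $1$ have $O(n^2\log n)$ jumps in total. Now let $R'=(R,I_{k+1})$. A top path for $R'$ begins with a top path for $R$ that ends in $I_{k+1}$. Hence all values of $\psi_{R'}$ belong to $\psi_R(I_{k+1})$. As both functions are monotone, $R'$ has at most as many jumps as $R$ has inside $I_{k+1}$. A jump lies in at most $\log n$ dyadic intervals. Consequently, if the stored routes of one length have $J$ jumps in total, then there are at most $J\log n$ stored routes of the next length, with at most $J\log n$ jumps in total. There are $O(n^2)$ routes of length $1$ and lengths do not exceed $L-2$, which proves the space bound.

Consider a query from $x$ in layer $a$ to $y$ in layer $b$. If $b=a+1$ there is nothing to find. Otherwise we first find the vertex that follows $x$, starting with $R=(x;I_{a+1})$. Suppose that the current route ends in layer $k$. There are three cases:
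\begin{enumerate}
\item If $k+1=b$, the vertex is $\psi_R(y)$.
\item If $k+1<b$ and $\psi_R$ has the same value at both ends of $I_{k+1}$, then it is constant on $I_{k+1}$. The desired path visits $I_{k+1}$, so this constant is the vertex.
\item Otherwise $I_{k+1}$ contains a jump, and we continue with the stored route $(R,I_{k+1})$.
\end{enumerate}
We then repeat from the vertex just found. In total this takes $O(L^2)=O(1)$ lookups and predecessor searches.

We construct the routes by decreasing start layer $a$, and for each $a$ by increasing length. When we reach a route, we know a set $C$ that contains the values of its function: $C=I$ for $(x;I)$, and $C=\psi_R(I_{k+1})$ for $(R,I_{k+1})$. By the counting above, these sets have total size $\tilde O(n^2)$. The function maps $y$ to the greatest $m\in C$ that maximizes $A_a[x,m]+F[m,y]$, where $F[m,y]$ is the value of the top path from $m$ to $y$ through the remaining intervals of the route. This is a Monge matrix with $|C|$ rows, and its entries can be computed from the routes that start in later layers. The columns at which its best row changes are found with $O(|C|\log n)$ evaluations, by adding one row at a time to a stack as in~\cite[Lemma~1]{GMW}.
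\qed\end{proof}

\subsection{Cycles}
Let $A_1,\ldots,A_d$ define a cycle-decomposable array. We unroll the cycle twice: set $A_{d+i}=A_i$ and apply Lemma~\ref{lem:paths} with $L=2d+1$.

Let $(I_1,\ldots,I_k)$ be a tuple of dyadic intervals, where $2\le k\le d+1$. Its \emph{matrix} $F$ has an entry $F[x,y]$ for every $x\in I_1$ and $y\in I_k$, namely the value of the top path from $x$ to $y$ through $I_2,\ldots,I_{k-1}$. The tuple is \emph{flat} if $F[x,y]=u(x)+v(y)$ for some functions $u$ and $v$. Since $F$ is Monge, this holds exactly when the Monge inequality for its four corners is an equality. So flatness can be tested with four path queries.

To count the tuples that are not flat, let $\core(A)$ denote the number of contiguous $2\times2$ submatrices of a Monge matrix $A$ whose Monge inequality is strict. Let $\otimes$ denote the $(\max,+)$ product. The product of Monge matrices is Monge, and Gawrychowski, Gorbachev and Kociumaka~\cite{GGK} proved that, for Monge matrices of any compatible dimensions,
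\begin{equation}
\label{eq:core}
\core(A\otimes B)=O\bigl(\core(A)+\core(B)\bigr).
\end{equation}
They state this for the $(\min,+)$ product, which is equivalent by negation.

\begin{lemma}
\label{lem:flat}
Only $O(n^2\log^{d+1}n)$ tuples are not flat, and they can be listed in $\tilde O(n^2)$ time.
\end{lemma}

\begin{proof}
Fix $k$ and the lengths of $I_1,\ldots,I_k$. There are $O(\log^{d+1}n)$ choices, so it suffices to prove a bound of $O(n^2)$ for each.

We define matrices $V_{k-1},\ldots,V_1$ with $n$ rows. Let $V_{k-1}=A_{k-1}$. For $i<k-1$, obtain $V_i$ by placing side by side the matrices
\[
A_i[\,\cdot\,,I]\otimes V_{i+1}[I,\,\cdot\,],
\]
where $I$ runs from left to right over the dyadic intervals of the length chosen for layer $i+1$.

We claim that every $V_i$ is Monge. By induction each of the displayed matrices is Monge, so we only need to check the junctions between them. Let $D_x(m)=A_i[x+1,m]-A_i[x,m]$, which is non-decreasing in $m$. If column $c$ belongs to the matrix of $I$, then $V_i[x+1,c]$ and $V_i[x,c]$ are maxima over $m\in I$ of terms that differ by $D_x(m)$. Therefore
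\[
D_x(\min I)\ \le\ V_i[x+1,c]-V_i[x,c]\ \le\ D_x(\max I).
\]
This difference cannot decrease when we pass from one interval to the next, which proves the claim.

There are fewer than $n$ junctions, and each is straddled by fewer than $n$ contiguous $2\times2$ submatrices. The submatrices $A_i[\,\cdot\,,I]$ are disjoint, and so are the submatrices $V_{i+1}[I,\,\cdot\,]$. Summing \eqref{eq:core} over $I$ gives $\core(V_i)=O(n^2+\core(V_{i+1}))$. As $k$ is bounded, $\core(V_1)=O(n^2)$.

The columns of $V_1$ are indexed by $(I_2,\ldots,I_{k-1},y)$ in lexicographic order. The matrix of each tuple with the chosen lengths is thus a contiguous submatrix of $V_1$, and different tuples give disjoint submatrices. If a tuple is not flat, its matrix contains a contiguous $2\times2$ submatrix with a strict inequality. So there are $O(n^2)$ such tuples.

To list them, observe that every extension of a flat tuple is flat. Also, a tuple that is not flat remains so when its last interval is replaced by its parent in the tree of dyadic intervals. We start from each single interval $I_1$. For each start, and for each non-flat tuple found with $k\le d$, we find its non-flat extensions by descending the tree of dyadic intervals of the next layer, stopping at flat ones. This makes $O(1)$ flatness tests per start and per non-flat tuple.
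\qed\end{proof}

We can now prove the main result of this section.

\begin{theorem}
\label{thm:cycle}
Fix $d\ge3$. Given a path- or cycle-decomposable Monge array indexed by $[n]^d$, a data structure of size $O(n^2\log^{2d-1}n)$ can be constructed in $\tilde O(n^2)$ time to answer range maximum queries in $O(\log n\,(\log\log n)^d)$ time.
\end{theorem}

\begin{proof}
Path-decomposable arrays are the special case $A_d=0$. We first show how to find $\tp(B)$ in $O(\log\log n)$ time when all sides of $B=I_1\times\cdots\times I_d$ are dyadic. Consider the tuple $(I_1,\ldots,I_d,I_1)$ and its matrix $F$. The first coordinate of $\tp(B)$ is the greatest $x\in I_1$ that maximizes $F[x,x]$.

If the tuple is not flat, we store $\tp(B)$ in a perfect hash table. By Lemma~\ref{lem:flat} this table fits in the space bound. If the tuple is flat, choose any $x_0\in I_1$. Then
\[
F[x,x]=F[x_0,x]+F[x,x_0]-F[x_0,x_0]\qquad\text{for all }x\in I_1 .
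\]
The desired $x$ is therefore the vertex in layer $d+1$ of the top path from $x_0$ to $x_0$ that goes around the cycle twice, through $I_2,\ldots,I_d,I_1,I_2,\ldots,I_d$. Lemma~\ref{lem:paths} returns this path. The other coordinates of $\tp(B)$ are those of the top path from $x$ to $x$ through $I_2,\ldots,I_d$, which takes one more query.

To fill the table, we list the non-flat tuples with Lemma~\ref{lem:flat} and process those of the form $(I_1,\ldots,I_d,I_1)$ by increasing $|I_1|$. For such a tuple $|I_1|\ge2$. Halving $I_1$ splits $B$ into two dyadic boxes that can already be queried, so each entry takes $\tilde O(1)$ time.

Now let $B$ be an arbitrary box. Split each side into $O(\log n)$ dyadic intervals, numbered from left to right. This divides $B$ into dyadic boxes $B_\alpha$, indexed by vectors $\alpha$. Define $N[\alpha]=M[\tp(B_\alpha)]$. If $p=\tp(B_\alpha)$ and $q=\tp(B_\beta)$, then $p\wedge q\in B_{\alpha\wedge\beta}$ and $p\vee q\in B_{\alpha\vee\beta}$. Hence $N$ is a Monge array with sides of length $O(\log n)$. By Lemma~\ref{lem:search} we find its maximum with $O(\log n\,(\log\log n)^{d-1})$ evaluations, each taking $O(\log\log n)$ time.
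\qed\end{proof}

By Theorem~\ref{thm:lower}, the space is optimal up to polylogarithmic factors among structures with polylogarithmic query time. We end with the geometric application, in which we assume that Euclidean distances can be computed in constant time.

\begin{corollary}
Fix $d\ge3$. A convex polygon with $n$ vertices can be preprocessed in $\tilde O(n^2)$ time and space so that, given $d$ disjoint arcs of consecutive vertices, a $d$-gon of maximum perimeter with one vertex from each arc, in cyclic order, can be found in $O(\log n\,(\log\log n)^d)$ time.
\end{corollary}

\begin{proof}
Number the vertices cyclically, with $v_{i+n}=v_i$. For $i,j\in[2n]$ with $i<j<i+n$, let $A[i,j]$ be the distance between $v_i$ and $v_j$. The diagonals of a convex quadrilateral are together at least as long as two opposite sides, so the Monge inequality holds whenever all four entries are defined. The defined entries are contiguous in each row and column, and therefore $A$ can be completed to a full Monge matrix~\cite[Section~5]{GMW}. Apply Theorem~\ref{thm:cycle} with $A_1=\cdots=A_{d-1}=A$ and $A_d=A^{\mathsf T}$. The query arcs can be written as intervals $I_1<\cdots<I_d$ of $[2n]$ with $\max I_d<\min I_1+n$. On the box $I_1\times\cdots\times I_d$ only originally defined entries occur, and the array equals the perimeter.
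\qed\end{proof}

\begin{thebibliography}{10}

\bibitem{AP}
A.~Aggarwal and J.~K. Park.
\newblock Notes on searching in multidimensional monotone arrays.
\newblock In {\em 29th FOCS}, pages 497--512, 1988.

\bibitem{BF}
M.~A. Bender and M.~Farach-Colton.
\newblock The {LCA} problem revisited.
\newblock In {\em 4th LATIN}, pages 88--94, 2000.

\bibitem{BDR}
G.~S. Brodal, P.~Davoodi, and S.~S. Rao.
\newblock On space efficient two dimensional range minimum data structures.
\newblock In {\em 18th ESA}, pages 171--182, 2010.

\bibitem{BKR}
R.~E. Burkard, B.~Klinz, and R.~Rudolf.
\newblock Perspectives of {M}onge properties in optimization.
\newblock {\em Discrete Appl. Math.}, 70:95--161, 1996.

\bibitem{FKS}
M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi.
\newblock Storing a sparse table with $O(1)$ worst case access time.
\newblock {\em J. ACM}, 31(3):538--544, 1984.

\bibitem{GGK}
P.~Gawrychowski, E.~Gorbachev, and T.~Kociumaka.
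\newblock Core-sparse {M}onge matrix multiplication: Improved algorithm and applications.
\newblock arXiv:2408.04613, 2024.

\bibitem{GMW}
P.~Gawrychowski, S.~Mozes, and O.~Weimann.
\newblock Submatrix maximum queries in {M}onge matrices are equivalent to predecessor search.
\newblock In {\em 42nd ICALP}, 2015. Full version: arXiv:1502.07663.

\bibitem{KMNS}
H.~Kaplan, S.~Mozes, Y.~Nussbaum, and M.~Sharir.
\newblock Submatrix maximum queries in {M}onge matrices and {M}onge partial matrices, and their applications.
\newblock In {\em 23rd SODA}, pages 338--355, 2012.

\bibitem{PT}
M.~P\u{a}tra\c{s}cu and M.~Thorup.
\newblock Time-space trade-offs for predecessor search.
\newblock In {\em 38th STOC}, pages 232--240, 2006.

\bibitem{Topkis}
D.~M. Topkis.
\newblock Minimizing a submodular function on a lattice.
\newblock {\em Operations Research}, 26(2):305--321, 1978.

\bibitem{Willard}
D.~E. Willard.
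\newblock Log-logarithmic worst-case range queries are possible in space $\Theta(N)$.
\newblock {\em Inf. Process. Lett.}, 17(2):81--84, 1983.

\bibitem{YA}
H.~Yuan and M.~J. Atallah.
\newblock Data structures for range minimum queries in multidimensional arrays.
\newblock In {\em 21st SODA}, pages 150--160, 2010.

\end{thebibliography}

\end{document}
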